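\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V_\varrho}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Pointwise Maximal Function Characterizations of Hardy Spaces Associated to Homogeneous Higher Order Elliptic Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B30; Secondary: 42B25, 35J48, 35K30, 47D06.
\endgraf {\it Key words and phrases}. higher order elliptic operator, G{\aa}rding inequality, Hardy space, radial maximal function, variation, weak solution.}}
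\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}
{\small {\bf Abstract}\quad Let $L$ be a divergence form operator of order $2m$ on $\rn$ whose bounded measurable complex coefficients satisfy G{\aa}rding's inequality, and let $p_+(L)$ be the supremum of the exponents $q$ for which $e^{-tL}$ is uniformly bounded on $L^q(\rn)$. In this article, we show that, for every $p\in(0,p_+(L))$, the Hardy space $H^p_L(\rn)$ is characterized by the pointwise maximal function $\sup_{t>0}|e^{-tL}f(x)|$, although $e^{-tL}f$ may be locally unbounded. This removes the spatial averages, as well as the strong ellipticity condition, from a theorem of Cao, Mayboroda and Yang. The characterization fails for every finite $p\ge p_+(L)$. We also treat lacunary times, the $\varrho$-variation and $L^q$ averages, and we identify $H^p_L(\rn)$ with the space of all weak solutions of $\partial_tu+Lu=0$ whose pointwise maximal function lies in $L^p(\rn)$.}
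\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $m,n\in\mathbb N$ and consider the operator
\[
L:=(-1)^m\sum_{|\alpha|=m=|\beta|}\partial^\alpha(a_{\alpha,\beta}\partial^\beta),\qquad a_{\alpha,\beta}\in L^\infty(\rn;\mathbb C),
\]
defined by the form $\mathfrak a(f,g):=\sum_{\alpha,\beta}\int a_{\alpha,\beta}\partial^\beta f\,\overline{\partial^\alpha g}$. Our only assumption is that, for some $\lambda_0>0$,
\begin{equation}\tag{$\mathcal E_0$}
\operatorname{Re}\mathfrak a(f,f)\ge\lambda_0\|\nabla^mf\|_2^2\quad\text{for all } f\in W^{m,2}(\rn).
\end{equation}
This is weaker than the \emph{strong ellipticity condition} $(\mathcal E_1)$, which asks that the matrices $(a_{\alpha,\beta}(x))$ be uniformly accretive. Let $p_-(L)$ and $p_+(L)$ be the endpoints of the interval of those $q\in[1,\infty]$ for which $\{e^{-tL}\}_{t>0}$ is uniformly bounded on $L^q$. For $f\in L^2$ put $u_f(x,t):=e^{-tL}f(x)$. We ask whether $\sup_t|u_f(x,t)|$ characterizes the Hardy space of $L$.

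For $L=-\Delta$ this is a theorem of Fefferman and Stein \cite{fs}. It is also known for several classes of operators with pointwise Gaussian kernel bounds; see Auscher and Russ \cite{ar} and Song and Yan \cite{sy}. For complex coefficients such bounds fail, and $p_+(L)$ can be finite \cite{hmm}. For this reason Hofmann and Mayboroda \cite{hm}, and then Jiang and Yang \cite{jy}, treated the case $m=1$ with maximal functions of $L^2$ \emph{averages}. These are the case $q=2$ of
\[
\mathcal R_qu(x):=\sup_{r>0}\Big(\fint_{B(x,r)}|u(y,r^{2m})|^q\,dy\Big)^{1/q},\quad
\mathcal N_qu(x):=\sup_{|z-x|<r}\Big(\fint_{B(z,r)}|u(y,r^{2m})|^q\,dy\Big)^{1/q},
\]
where $q\in(0,\infty]$, with essential suprema when $q=\infty$. Thus $\mathcal R_\infty$ is the classical non-tangential maximal function.

For higher order operators, the Hardy spaces go back to \cite{cy,ddy}. We use the definition of \cite{cmy}. Let
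\[
S_Lf(x):=\Big(\iint_{|y-x|<r}|r^{2m}Le^{-r^{2m}L}f(y)|^2\,\frac{dy\,dr}{r^{n+1}}\Big)^{1/2}.
\]

\begin{definition}
For $p\in(0,2]$ and $f\in L^2$, put $\|f\|_{H^p_L}:=\|S_Lf\|_p$. The space $H^p_L$ is the completion of $\{f\in L^2:\|f\|_{H^p_L}<\infty\}$. For $p\in(2,\infty)$, $H^p_L$ is the dual of $H^{p'}_{L^*}$. Accordingly, for $f\in L^2$,
\[
\|f\|_{H^p_L}:=\sup\{|\langle f,g\rangle|:\ g\in L^2,\ \|S_{L^*}g\|_{p'}\le1\}.
\]
\end{definition}

Cao, Mayboroda and Yang \cite[Theorem 1.4]{cmy} answered a question of \cite{ddy} by proving that, under $(\mathcal E_1)$,
\begin{equation}\label{old}
\|f\|_{H^p_L}\sim\|\mathcal R_2u_f\|_p\sim\|\mathcal N_2u_f\|_p,\qquad p\in(0,p_+(L)).
\end{equation}
Our main point is that no averaging is needed. Put $t_j:=2^{-2mj}$ for $j\in\mathbb Z$, and define
\begin{gather*}
u^+(x):=\sup_{t>0}|u(x,t)|,\qquad u^{\rm d}(x):=\sup_{j\in\mathbb Z}|u(x,t_j)|,\\
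\V u(x):=\sup_{0<\tau_0<\dots<\tau_k}\Big(\sum_{i=1}^k|u(x,\tau_i)-u(x,\tau_{i-1})|^\varrho\Big)^{1/\varrho}.
\end{gather*}
These refer to the representative of $u$ which is continuous in $t$; see Lemma \ref{energy}(iii).

\begin{theorem}\label{t1}
Let $L$ satisfy $(\mathcal E_0)$, and let $p\in(0,\infty)$ and $\varrho\in(2,\infty)$.
\begin{itemize}
\item[\rm(i)] If $p<p_+(L)$, then, for all $f\in L^2$,
\[
\|f\|_{H^p_L}\sim\Big\|\sup_{t>0}|e^{-tL}f|\Big\|_p\sim\|u_f^{\rm d}\|_p\sim\|\V u_f\|_p.
\]
\item[\rm(ii)] If $p\ge p_+(L)$, then none of the last three quantities is bounded by $C\|f\|_{H^p_L}$ uniformly in $f\in L^2$.
\end{itemize}
\end{theorem}

In case (i), the completions defined by these quasi-norms therefore all coincide with $H^p_L$. For $m=1$, Carbonaro and Dragi\v cevi\'c \cite{cd} proved, even on open sets, that $f\mapsto u_f^+$ is bounded on $L^p$ for $p$-elliptic coefficients, and in a larger range when a Sobolev inequality holds. Their method uses bounded imaginary powers on $L^p$, and we claim no novelty for the bound on $u_f^+$ when $m=1$ and $p\in(p_-(L),p_+(L))$. See also \cite{ch} for sparse bounds for variation operators. These are Lebesgue space estimates, whereas Theorem \ref{t1} is two-sided and reaches all small $p$.

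The next theorem determines which averages may be used. The case $q=2$ contains \eqref{old}.

\begin{theorem}\label{t2}
Let $L$ satisfy $(\mathcal E_0)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and let $T$ be $\mathcal R_q$ or $\mathcal N_q$. If $q<\infty$, then $\|Tu_f\|_p\sim\|f\|_{H^p_L}$ for all $f\in L^2$ if and only if $\max\{p,q\}<p_+(L)$. If $q=\infty$, this equivalence holds if and only if $\|e^{-tL}\|_{L^2\to L^\infty}\le Ct^{-n/(4m)}$ for all $t>0$.
\end{theorem}

So, when $p_+(L)<\infty$, the classical radial maximal function characterizes $H^p_L$ for $p<p_+(L)$, while the classical non-tangential one does so for no $p$.

Finally, we dispense with the initial datum. A \emph{solution} on an open subset of $\mathbb R^{n+1}$ is a function $u$ such that $\nabla^ku\in L^2_{\rm loc}$ for $0\le k\le m$ and $\partial_tu+Lu=0$ in distributions. It is \emph{global} if the set is $\rn\times(0,\infty)$; no growth condition is imposed. Let
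\[
\mathcal Su(x):=\Big(\iint_{|y-x|<r}|r^m\nabla^mu(y,r^{2m})|^2\,\frac{dy\,dr}{r^{n+1}}\Big)^{1/2}.
\]
Let $\mathcal H^p$ be the space of global solutions with $\|u\|_{\mathcal H^p}:=\|u^+\|_p<\infty$, and $\mathcal P$ the space of polynomials in $x$ of degree less than $m$.

\begin{theorem}\label{t3}
Let $L$ satisfy $(\mathcal E_0)$, $p,q\in(0,p_+(L))$ and $\varrho\in(2,\infty)$.
\begin{itemize}
\item[\rm(i)] Every global solution $u$ satisfies
\[
\|u^+\|_p\sim\|\mathcal R_qu\|_p\sim\|\mathcal N_qu\|_p,\qquad
\|\V u\|_p\ls\|\mathcal Su\|_p\sim\inf_{P\in\mathcal P}\|(u-P)^+\|_p.
\]
\item[\rm(ii)] The map $f\mapsto u_f$ extends to an isomorphism from $H^p_L$ onto $\mathcal H^p$. For every $u\in\mathcal H^p$, $\lim_{t\to0^+}u(x,t)$ exists almost everywhere and in $L^p$.
\end{itemize}
\end{theorem}

The closest earlier results on general solutions are those of Auscher, Monniaux and Portal \cite{amp} and Zato\'n \cite{za}. They allow time dependent coefficients, but use $L^2$ averages. In \cite{za}, the averaged maximal function of a solution with $L^2$ datum is controlled by $\mathcal S$ for $p>n/(n+m)$. The converse is proved there for $p\ge2$, and for $p\in[1,2)$ under $(\mathcal E_1)$.

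The three theorems are proved in Section \ref{s3}. The main step, Proposition \ref{var}, bounds $\V u$ by $\mathcal Su$. We split $u$ into a mollification and a remainder. By the equation, the increments of the mollification are sums of compactly supported bumps of mean zero. We turn these into dyadic martingales as in Chang, Wilson and Wolff \cite{cww}. The remainder is square summable over the scales, because solutions satisfy reverse H\"older inequalities below $p_+(L)$ and the elements of $\mathcal P$ are solutions. Comparing a variation with that of a martingale is a familiar device; see \cite{jsw}. The opposite estimate adapts the sawtooth argument of \cite{fs,hm,cmy}, with G{\aa}rding's inequality applied to the localized solution. Section \ref{s2} contains the local estimates.

We close with some notation. Function spaces are over $\rn$ unless indicated, and $u(t):=u(\cdot,t)$. We write $\fint$ for an average, $M$ for the Hardy--Littlewood maximal operator, and $M_sg:=(M|g|^s)^{1/s}$. Constants in $\ls$ and $\sim$ depend only on $L$ and the fixed parameters, and both sides may be infinite. The dyadic cubes of side length $\ell(Q)=2^{-j}$ form $\D_j$, and $\D:=\bigcup_j\D_j$.

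\section{The parabolic equation associated with $L$}\label{s2}

We first record the known properties of $e^{-tL}$ that we use, and then study local solutions.

\subsection{The operator $L$ and its semigroup}

The operator $L$ is injective, $-L$ generates a bounded analytic semigroup on $L^2$, contractive for $t>0$, and $p_+(L)>2$; see \cite{au} and \cite[Section 2]{cmy}. In particular, for $f\in L^2$, we have $\|\nabla^me^{-tL}f\|_2\ls t^{-1/2}\|f\|_2$, and $(tL)^ke^{-tL}f\to0$ in $L^2$ as $t\to\infty$ for each $k\ge0$. The adjoint $L^*$ also satisfies $(\mathcal E_0)$.

\begin{proposition}[{\cite[Proposition 2.4, Lemma 2.12 and Remark 3.7]{cmy}}]\label{known}
\ \begin{itemize}
\item[\rm(i)] If $k\ge0$ is an integer and $f\in L^2$ is supported in $E$, then
\[
\|(tL)^ke^{-tL}f\|_{L^2(F)}\ls\exp\big\{-c[\dist(E,F)^{2m}/t]^{1/(2m-1)}\big\}\|f\|_2.
\]
\item[\rm(ii)] If $p\in(2,p_+(L))$, then $H^p_L=L^p$, and $\|f\|_{H^p_L}\sim\|f\|_p$ for all $f\in L^2$.
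\end{itemize}
\end{proposition}

\subsection{Local estimates for solutions}

Write $Z_r:=B(x_*,r)\times(t_*-r^{2m},t_*+r^{2m})$. These cylinders are the balls of a doubling metric on $\mathbb R^{n+1}$. We use the \emph{iteration lemma} \cite[Chapter V, Lemma 3.1]{gi}: if $\Phi\ge0$ is bounded on $[a,b]$ and
\[
\Phi(r_1)\le\tfrac12\Phi(r_2)+X(r_2-r_1)^{-\gamma}+Y\qquad(a\le r_1<r_2\le b),
\]
then $\Phi(a)\le C_\gamma[X(b-a)^{-\gamma}+Y]$.

Solutions are continuous in $t$ with values in $L^2_{\rm loc}$. Let $u$ be a solution near $\overline B\times[\tau,\tau']$, and let $\eta$ be real and smooth with $\eta(t)\in C_c^\infty(B)$. Testing the equation with $\eta^2u$ gives
\[
\tfrac12\tfrac{d}{dt}\|\eta u\|_2^2+\operatorname{Re}\mathfrak a(u,\eta^2u)=\int\eta\,\partial_t\eta\,|u|^2\,dx.
\]
In $\mathfrak a(\eta u,\eta u)-\mathfrak a(u,\eta^2u)$, the terms in which $\eta$ is not differentiated cancel. Applying $(\mathcal E_0)$ to $\eta u(t)$, we obtain
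\begin{equation}\label{basic}
\|(\eta u)(\tau')\|_2^2+\iint|\nabla^m(\eta u)|^2\ls\|(\eta u)(\tau)\|_2^2+\iint\Big(|\eta\,\partial_t\eta||u|^2+\sum|\nabla^a\eta||\nabla^b\eta||\nabla^iu||\nabla^ku|\Big).
\end{equation}
Here the integrals are over $B\times(\tau,\tau')$. The sum is over $a,b,i,k\in\{0,\dots,m\}$ with $a+b\ge1$ and $a+b+i+k=2m$.

Estimates like the following appear in \cite{ba,cmy,dk,za}. We include the proofs.

\begin{lemma}\label{energy}
Let $0<\delta\le r$, $B:=B(x_*,r)$ and $B':=B(x_*,r+\delta)$.
\begin{itemize}
\item[\rm(i)] If $u$ is a solution near $\overline{Z_{r+\delta}}$, then
\[
\sup_{|t-t_*|<r^{2m}}\|u(t)\|_{L^2(B)}+\sum_{k=0}^m\delta^{k-m}\|\nabla^ku\|_{L^2(Z_r)}\ls\delta^{-m}\|u\|_{L^2(Z_{r+\delta})}.
\]
\item[\rm(ii)] If $u$ is a solution near $\overline{B'}\times(\tau,\tau']$ and $u(t)\to0$ in $L^2(B')$ as $t\downarrow\tau$, then
\[
\sup_{\tau<t\le\tau'}\|u(t)\|_{L^2(B)}\ls(\tau'-\tau)^{1/2}\delta^{-m}\sup_{\tau<t\le\tau'}\|u(t)\|_{L^2(B')}.
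\]
\item[\rm(iii)] If $u$ is a solution, then so is $\partial_tu$. If $u$ is a solution near $\overline{Z_{2r}}$, then $r^m\|\partial_tu\|_{L^2(Z_r)}\ls\|\nabla^mu\|_{L^2(Z_{2r})}$.
\end{itemize}
In particular, after modification on a null set, $u(x,t)$ is locally absolutely continuous in $t$.
\end{lemma}

\begin{proof}
On a ball of radius at least $d$, the interpolation inequality \cite[Theorem 5.2]{af} reads
\begin{equation}\label{interp}
d^{k-m}\|\nabla^kv\|_{L^2}\le\epsilon\|\nabla^mv\|_{L^2}+C_\epsilon d^{-m}\|v\|_{L^2},\qquad k<m,\ \epsilon>0.
\end{equation}
Let $u$ be a solution near $\overline{B'}\times[\tau,\tau']$, and set
\[
\Phi(r_1):=\sup_{\tau\le t\le\tau'}\|u(t)\|^2_{L^2(B(x_*,r_1))}+\int_\tau^{\tau'}\!\!\int_{B(x_*,r_1)}|\nabla^mu|^2.
\]
For $r\le r_1<r_2\le r+\delta$ and $d:=r_2-r_1$, use \eqref{basic} with a cut-off $\eta(x)$ between the balls of radii $r_1$ and $r_2$. In each term of the sum, $\min\{i,k\}<m$. Hence \eqref{interp} gives
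\[
\Phi(r_1)\le\tfrac12\Phi(r_2)+C\|u(\tau)\|^2_{L^2(B')}+Cd^{-2m}\|u\|^2_{L^2(B'\times(\tau,\tau'))}.
\]
By the iteration lemma,
\[
\Phi(r)\ls\|u(\tau)\|^2_{L^2(B')}+\delta^{-2m}\|u\|^2_{L^2(B'\times(\tau,\tau'))}.
\]
Averaging over $\tau\in(t_*-r^{2m}-\delta^{2m},t_*-r^{2m})$ and using \eqref{interp} gives (i). Letting the initial time decrease to $\tau$ gives (ii).

For (iii), let $w$ be a mollification of $u$ in $t$, and put $v:=\partial_tw$. Both are solutions, since the coefficients do not depend on $t$. Let $r\le r_1<r_2\le3r/2$ and $d:=(r_2-r_1)/2$, and let $\eta$ be a cut-off between $Z_{r_1}$ and $Z_{r_1+d}$. By the equation and (i),
\[
\|v\|^2_{L^2(Z_{r_1})}\le\iint\eta|v|^2=-\int\mathfrak a(w,\eta v)\,dt\ls d^{-m}\|\nabla^mw\|_{L^2(Z_{3r/2})}\|v\|_{L^2(Z_{r_2})}.
\]
Young's inequality and the iteration lemma give $r^m\|v\|_{L^2(Z_r)}\ls\|\nabla^mw\|_{L^2(Z_{3r/2})}$. By (i), the functions $\nabla^kv$, $k\le m$, are then bounded in $L^2_{\rm loc}$, uniformly in the mollification parameter. Passing to the limit proves (iii).
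\end{proof}

For $Q\in\D_j$ and $\kappa\ge1$, put
\[
I_Q^\kappa:=[t_j/\kappa,\kappa t_{j-1}],\qquad W_Q^\kappa:=\kappa Q\times I_Q^\kappa,\qquad[F]_{Q,\kappa}:=\Big(\fint_{W_Q^\kappa}|F|^2\Big)^{1/2}.
\]
We omit $\kappa$ when it equals $1$. Let $1\le\kappa<\kappa'$ and let $u$ be a global solution. Covering $W_Q^\kappa$ by small cylinders, we obtain from Lemma \ref{energy} that
\begin{align}
\sum_{k=0}^m[t^{k/(2m)}\nabla^ku]_{Q,\kappa}+[t\partial_tu]_{Q,\kappa}&\ls[u]_{Q,\kappa'},\label{W1}\\
[t\partial_tu]_{Q,\kappa}+[t^{3/2}\nabla^m\partial_tu]_{Q,\kappa}+\inf_{P\in\mathcal P}[u-P]_{Q,\kappa}&\ls[t^{1/2}\nabla^mu]_{Q,\kappa'}.\label{W2}
\end{align}
To bound the infimum, let $\pi(t)$ be the orthogonal projection of $u(t)$ onto $\mathcal P$ in $L^2(\kappa Q)$, and let $P$ be the average of $\pi$ over $I_Q^\kappa$. Then $u-\pi$ is controlled by Poincar\'e's inequality, and $\pi-P$ by $\partial_tu$.

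Summing Proposition \ref{known}(i) over annuli, we also have, for $f\in L^2$ and $x\in\rn$,
\begin{equation}\label{HL}
[u_f]_{Q,\kappa}\ls w_Q(x)^{n/2}M_2f(x),\qquad w_Q(x):=1+\dist(x,Q)/\ell(Q).
\end{equation}

The next auxiliary result describes the local integrability of solutions in terms of $p_+(L)$. Its first implication is the argument of Nash, as used in \cite{au}.

\begin{proposition}\label{RH}
For $q\in(2,\infty]$, put $\gamma:=n/2-n/q$ and consider the following statements.
\begin{itemize}
\item[\rm(a)] $\{e^{-tL}\}_{t>0}$ is uniformly bounded on $L^q$.
\item[\rm(b)] $\|e^{-tL}\|_{L^2\to L^q}\ls t^{-\gamma/(2m)}$.
\item[\rm(c)] $\|e^{-r^{2m}L}g\|_{L^q(B')}\ls r^{-\gamma}\|g\|_2$ whenever $B,B'$ are balls of radius $r$ and $g$ is supported in $B$.
\item[\rm(d)] $(\fint_{Z_r}|u|^q)^{1/q}\ls(\fint_{Z_{2r}}|u|^2)^{1/2}$ whenever $u$ is a solution near $\overline{Z_{2r}}$.
\end{itemize}
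If $q<\infty$, each of them is equivalent to $q<p_+(L)$. If $q=\infty$, then {\rm(b)}, {\rm(c)} and {\rm(d)} are equivalent and imply $p_+(L)=\infty$. Under {\rm(d)}, every global solution satisfies
\begin{equation}\label{W3}
\Big(\fint_{\kappa Q}\Big[\sup_{t\in I_Q^\kappa}|u|+\int_{I_Q^\kappa}|\partial_tu|\,dt\Big]^q\,dx\Big)^{1/q}\ls[u]_{Q,\kappa'},\qquad1\le\kappa<\kappa'.
\end{equation}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) for $q<\infty$. Let $g\in L^2\cap L^{q'}$ with $\|g\|_{q'}=1$, and put $v(t):=e^{-tL^*}g$ and $y(t):=\|v(t)\|_2^2$. Then $\|v(t)\|_{q'}\ls1$. Nash's inequality states that $\|v\|_2\ls\|\nabla^mv\|_2^\theta\|v\|_{q'}^{1-\theta}$ with $\theta=\gamma/(\gamma+m)$. Hence $y'\le-2\lambda_0\|\nabla^mv\|_2^2\le-cy^{1+m/\gamma}$, so $y(t)\ls t^{-\gamma/m}$. Duality gives (b).

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). By translation and scaling, assume that $r=1$ and $(x_*,t_*)=0$. Fix $t\in(-1,1)$, and put $B_k:=B(0,1+2^{-k-1})$ and $\tau_k:=t-2^{-4mk}$. Starting from $u_0:=u$, define
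\[
h_k(\tau):=e^{-(\tau-\tau_k)L}(1_{B_k}u_k(\tau_k)),\qquad u_{k+1}(\tau):=u_k(\tau)-h_k(\tau)\qquad(\tau>\tau_k).
\]
Let $\mu_k:=\sup_{\tau_k\le\tau\le t}\|u_k(\tau)\|_{L^2(B_k)}$. Lemma \ref{energy}(i) gives $\mu_0\ls\|u\|_{L^2(Z_2)}$. The solution $u_{k+1}$ has norm at most $2\mu_k$ in $L^2(B_k)$ at times in $(\tau_k,t]$, and tends to zero in $L^2(B_k)$ as $\tau\downarrow\tau_k$. By Lemma \ref{energy}(ii), $\mu_{k+1}\le C2^{-mk}\mu_k$, and so
\[
\mu_k\le C^k2^{-mk(k-1)/2}\mu_0.
\]
In particular $u(t)=\sum_kh_k(t)$ in $L^2(B(0,1))$. Cover $B_k$ and $B(0,1)$ by balls of radius $2^{-2k}$ and apply (c). This gives $\|h_k(t)\|_{L^q(B(0,1))}\le C^{k+1}\mu_k$. Summing in $k$, we get $\|u(t)\|_{L^q(B(0,1))}\ls\mu_0$, which implies (d).

Now assume (d). The expression in brackets in \eqref{W3} is at most a constant times the $L^q$ average of $|u|+|t\partial_tu|$ over $I_Q^\kappa$. So \eqref{W3} follows from (d), applied to $u$ and $\partial_tu$, and \eqref{W1}. If $q=\infty$, \eqref{W3} gives (b), because $[u_f]_{Q,2}\ls|Q|^{-1/2}\|f\|_2$. If $q<\infty$, \eqref{W3} and \eqref{HL} give $\|e^{-tL}f\|_q\ls\|M_2f\|_q\ls\|f\|_q$, which is (a).

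Clearly $q<p_+(L)$ implies (a). For the converse we use the local form of Gehring's lemma in doubling metric spaces \cite{bb,zg}. It says that, if a function satisfies the inequality in (d), with $q<\infty$, on all balls whose doubles lie in a given open set, then its $L^{q+\epsilon}$ average over any ball well inside this set is bounded by a constant times its $L^q$ average over a fixed dilate of that ball. Here $\epsilon>0$ and the constant depend only on $q$, the space and the constant in (d). After a covering, (d) for $q$ thus implies (d), and hence (a), for $q+\epsilon$. So $q<p_+(L)$. Finally, (d) for $q=\infty$ implies (d) for all finite $q$.
\end{proof}

By H\"older's inequality, \eqref{W3} holds for every $q\in(0,p_+(L))$. Moreover, for every $s\in(0,2)$,
\begin{equation}\label{W4}
[u]_{Q,\kappa}\ls\Big(\fint_{W_Q^{\kappa'}}|u|^s\Big)^{1/s}.
\end{equation}
Indeed, fix $q\in(2,p_+(L))$ and rescale so that $\ell(Q)=1$. For $\kappa\le\kappa_1<\kappa_2\le\kappa'$, (d) and a covering give $\|u\|_{L^q(W_Q^{\kappa_1})}\ls(\kappa_2-\kappa_1)^{-b}\|u\|_{L^2(W_Q^{\kappa_2})}$ for some fixed $b$. Interpolate the $L^2$ norm between $L^s$ and $L^q$, and apply Young's inequality and the iteration lemma.

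\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

In this section $u$ is a global solution. We work with the dyadic functionals
\[
\bA_\kappa F:=\Big(\sum_{Q\in\D}[F]_{Q,\kappa}^21_Q\Big)^{1/2},\qquad\bN_\kappa F:=\sup_{Q\in\D}[F]_{Q,\kappa}1_Q.
\]
Up to constants, their $L^p$ quasi-norms do not depend on $\kappa$, for any $p\in(0,\infty)$. For $\bN_\kappa$, this is because $\bN_\kappa F\ls M_s(\bN F)$ for every $s>0$. For $\bA_\kappa$, note that it is dominated by a conical square function of large aperture, and that each conical square function is dominated by some $\bA_\kappa$. The change of aperture theorem \cite[Proposition 4]{cms} then gives the claim, and also
\begin{equation}\label{tent}
\|\mathcal Su\|_p\sim\|\bA_\kappa(t^{1/2}\nabla^mu)\|_p,\qquad\|S_Lf\|_p\sim\|\bA_\kappa(t\partial_tu_f)\|_p.
\end{equation}

We first compare $\bN u$ with the other maximal functions.

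\begin{lemma}\label{max}
Let $p\in(0,\infty)$ and $q\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] $\|\bN u\|_p\ls\|u^+\|_p$ and $\|\bN u\|_p\ls\|\mathcal R_qu\|_p$.
\item[\rm(ii)] If \eqref{W3} holds for $q$, then $\|\mathcal R_qu\|_p\le\|\mathcal N_qu\|_p\ls\|\bN u\|_p$.
\item[\rm(iii)] If $f\in L^2$, then $\|\bN u_f\|_p\ls\|u_f^{\rm d}\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<s<\min\{p,q,2\}$. By \eqref{W4}, $\bN u\ls M_s(u^+)$. For $t\in I_Q^2$, Fubini's theorem gives $\int_{2Q}|u(t)|^s\le\int_{CQ}(\mathcal R_qu)^s$, so also $\bN u\ls M_s(\mathcal R_qu)$. This proves (i). For (ii), given $x$ and $r$, choose $Q\ni x$ with $\ell(Q)\le r<2\ell(Q)$. Then $B(x,2r)\subset9Q$, and \eqref{W3} gives $\mathcal N_qu\ls\bN_{10}u$.

For (iii), let $u=u_f$. Put $c_Q:=(\fint_Q|u(t_j)|^2)^{1/2}$ for $Q\in\D_j$, and
\[
\Theta(x):=\sup_{Q\in\D}w_Q(x)^{-n/s}c_Q.
\]
By \eqref{W3} and \eqref{HL}, $\Theta\ls M_2f<\infty$ almost everywhere. For $Q\in\D_j$ and $t\in I_Q^2$, we have $u(t)=e^{-(t-t_{j+1})L}u(t_{j+1})$ and $t-t_{j+1}\sim t_j$. Proposition \ref{known}(i) therefore gives
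\[
[u]_{Q,2}\ls\sum_{Q'\in\D_{j+1}}e^{-c\dist(Q,Q')/\ell(Q)}c_{Q'}\ls w_Q(x)^{n/s}\Theta(x).
\]
By \eqref{W3}, the same bound holds for the $L^{q_0}$ average of $u(t_j)$ over $Q$, where $q_0\in(2,p_+(L))$ is fixed. Its $L^s$ average is at most $Cw_Q(x)^{n/s}M_s(u^{\rm d})(x)$. H\"older's inequality yields $\Theta\ls M_s(u^{\rm d})^\theta\,\Theta^{1-\theta}$ for some $\theta\in(0,1)$. Hence $\bN_2u\ls\Theta\ls M_s(u^{\rm d})$ almost everywhere.
\end{proof}

The next estimate is \cite[Proposition 3.9]{cmy} when $(\mathcal E_1)$ holds, $p<2$ and $u=u_f$. We need it in general.

\begin{proposition}\label{SN}
For all $p\in(0,\infty)$, $\|\mathcal Su\|_p\ls\|\bN u\|_p$.
\end{proposition}

\begin{proof}
Put $a_Q:=[t^{1/2}\nabla^mu]_Q$ and $b_Q:=[u]_{Q,3}$. Let $\F$ be a finite nonempty family of dyadic subcubes of $Q_0\in\D$ such that $Q\in\F$ and $Q\subset Q'\subset Q_0$ imply $Q'\in\F$. We claim that
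\begin{equation}\label{tree}
\sum_{Q\in\F}a_Q^2|Q|\ls|Q_0|\max_{Q\in\F}b_Q^2.
\end{equation}

Call $Q$ and $Q'$ neighbors if $W_Q^2\cap W_{Q'}^2\ne\emptyset$. Let $\partial\F$ consist of the cubes of $\F$ which have a neighbor outside $\F$. Take a smooth partition of unity $\{\eta_Q\}_{Q\in\D}$ on the half-space, with $\eta_Q$ supported in the interior of $W_Q^2$, $|\nabla^k\eta_Q|\ls\ell(Q)^{-k}$ and $|\partial_t\eta_Q|\ls\ell(Q)^{-2m}$. Put $\eta:=\sum_{Q\in\F}\eta_Q$. Then $\eta=1$ on $W_Q^2$ for $Q\in\F\setminus\partial\F$. Hence the derivatives of $\eta$ vanish outside $\bigcup_{Q\in\partial\F}W_Q^2$. By \eqref{basic} and \eqref{W1},
\[
\sum_{Q\in\F\setminus\partial\F}a_Q^2|Q|\ls\iint|\nabla^m(\eta u)|^2\ls\sum_{Q\in\partial\F}\sum_{k=0}^m\ell(Q)^{2(k-m)}\iint_{W_Q^2}|\nabla^ku|^2\ls\sum_{Q\in\partial\F}b_Q^2|Q|.
\]
Since also $a_Q\ls b_Q$, it remains to show that $\sum_{Q\in\partial\F}|Q|\ls|Q_0|$.

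Let $\mathcal K$ consist of $Q_0$ and the maximal dyadic subcubes of $Q_0$ which are not in $\F$. Then $\sum_{K\in\mathcal K}|K|\le2|Q_0|$. If $Q\in\F$ has a neighbor $Q'\notin\F$, then some $K\in\mathcal K$ contains exactly one of $Q$ and $Q'$. Indeed, take $K=Q_0$ if $Q'\not\subset Q_0$, and otherwise take the maximal cube outside $\F$ with $Q'\subset K\subset Q_0$. It follows that $\ell(Q)\ls\ell(K)$ and $\dist(Q,\partial K)\ls\ell(Q)$. For a given $K$, there are $O(2^{k(n-1)})$ such cubes of side $2^{-k}\ell(K)$, so their measures add up to $O(|K|)$. This proves \eqref{tree}.

Now let $\mathcal G\subset\D$ be finite, $\sigma:=(\sum_{Q\in\mathcal G}a_Q^21_Q)^{1/2}$, and $\lambda,\epsilon>0$. The set $\{\sigma>\lambda\}$ is the disjoint union of the maximal cubes $Q_0$ with $\sum_{Q\in\mathcal G,\,Q\supset Q_0}a_Q^2>\lambda^2$. For such a $Q_0$, let $\F$ consist of the $Q\subset Q_0$ which meet $\{\bN_3u\le\epsilon\lambda\}$ and are not smaller than the smallest cube of $\mathcal G$. Then $b_Q\le\epsilon\lambda$ for $Q\in\F$. At each point of $Q_0$ where $\sigma>2\lambda$ and $\bN_3u\le\epsilon\lambda$, we have $\sum_{Q\in\F}a_Q^21_Q>3\lambda^2$. By \eqref{tree} and Chebyshev's inequality,
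\[
|\{\sigma>2\lambda,\ \bN_3u\le\epsilon\lambda\}|\le C\epsilon^2|\{\sigma>\lambda\}|.
\]
Since $\|\sigma\|_p<\infty$, a small $\epsilon$ gives $\|\sigma\|_p\ls\|\bN_3u\|_p$. Let $\mathcal G$ increase to $\D$ and use \eqref{tent}.
\end{proof}

To reach small exponents we use a stopping time argument of Burkholder and Gundy \cite{bg}. A \emph{dyadic lattice} is the union of a sequence, indexed by $\mathbb Z$, of partitions of $\rn$ into congruent cubes, each obtained by bisecting the preceding one.

\begin{lemma}\label{stop}
Let $\D'$ be a dyadic lattice and $a_Q\ge0$ for $Q\in\D'$. For $\F\subset\D'$ put $\sigma_\F:=(\sum_{Q\in\F}a_Q^21_Q)^{1/2}$, and let $\sigma:=\sigma_{\D'}$.
\begin{itemize}
\item[\rm(i)] Let $0<p\le s<\infty$. Suppose that functions $T_\F\ge0$ satisfy $\|T_\F\|_s\ls\|\sigma_\F\|_s$ uniformly in $\F$, and that $T_\F(x)=T_{\D'}(x)$ whenever $\F$ contains all cubes containing $x$. Then $\|T_{\D'}\|_p\ls\|\sigma\|_p$.
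\item[\rm(ii)] Let $q\in[2,\infty)$, and let $R_Q\ge0$ be supported in $Q$ with $(\fint_QR_Q^q)^{1/q}\le a_Q$. If $0<p<q$ or $p=2$, then $\|(\sum_QR_Q^2)^{1/2}\|_p\ls\|\sigma\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $p<s$. For $\lambda>0$, let $\F:=\{Q:\sum_{Q'\supset Q}a_{Q'}^2\le\lambda^2\}$. Then $\sigma_\F\le\min\{\sigma,\lambda\}$, and $T_\F=T_{\D'}$ on $\{\sigma\le\lambda\}$. Hence
\[
|\{T_{\D'}>\lambda\}|\le|\{\sigma>\lambda\}|+C\lambda^{-s}\int\min\{\sigma,\lambda\}^s.
\]
Integrate against $\lambda^{p-1}d\lambda$.

(ii) By (i), it suffices to treat $p=2$ and $p\in(2,q)$. The first case follows by integration. In the second, for $h\ge0$, H\"older's inequality on each $Q$ gives
\[
\int h\sum_QR_Q^2\le\int\sigma^2M_{(q/2)'}h\ls\|\sigma\|_p^2\|h\|_{(p/2)'},
\]
because $(p/2)'>(q/2)'$.
\end{proof}

We now come to the main estimate.

\begin{proposition}\label{var}
Let $p\in(0,p_+(L))$, $\varrho\in(2,\infty)$ and $\mathcal Su\in L^p$. Then $\|\V u\|_p\ls\|\mathcal Su\|_p$. Moreover, there is $P\in\mathcal P$ such that $u(x,t)\to P(x)$ as $t\to\infty$ for almost every $x$, and hence $(u-P)^+\le\V u$. If $\bN u\in L^p$, then $P=0$.
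\end{proposition}

\begin{proof}
Put $a_Q:=[t^{1/2}\nabla^mu]_{Q,4}$. Since $\sum_Qa_Q^21_{3Q}\ls[\bA_6(t^{1/2}\nabla^mu)]^2$, \eqref{tent} gives
\begin{equation}\label{aQ}
\Big\|\Big(\sum_Qa_Q^21_{3Q}\Big)^{1/2}\Big\|_p\ls\|\mathcal Su\|_p.
\end{equation}
Choose $\varphi\in C_c^\infty((-\frac12,\frac12))$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Let $\phi(x):=\prod_i\varphi(x_i)$. For a kernel $\psi$, write $\psi_j:=2^{jn}\psi(2^j\cdot)$. Define
\[
v_j:=\phi_j*u(t_j),\qquad e(x,t):=u(x,t)-v_j(x)\quad\text{for }t\in[t_j,t_{j-1}).
\]
Then $\V u\le\V(\{v_j\}_j)+\mathcal V_2e$, where the first term is the variation of a sequence.

\emph{Step 1: the remainder.} For $Q\in\D_j$, let
\[
R_Q:=1_Q\Big(|u(t_j)-v_j|+\int_{I_Q}|\partial_tu|\,dt\Big).
\]
For $x\in Q$, both the supremum and the total variation of $e(x,\cdot)$ on $[t_j,t_{j-1})$ are at most $R_Q(x)$. In an increasing sequence of times, at most two increments join this interval to other ones. Hence $(\mathcal V_2e)^2\ls\sum_QR_Q^2$.

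Each $P\in\mathcal P$ is a solution and satisfies $\phi_j*P=P$. So $R_Q$ does not change when $u$ is replaced by $u-P$. Fix $q\in(\max\{p,2\},p_+(L))$. By \eqref{W3} and \eqref{W2},
\[
\Big(\fint_QR_Q^q\Big)^{1/q}\ls\inf_{P\in\mathcal P}[u-P]_{Q,3}\ls a_Q.
\]
Lemma \ref{stop}(ii) and \eqref{aQ} now give $\|\mathcal V_2e\|_p\ls\|(\sum_QR_Q^2)^{1/2}\|_p\ls\|\mathcal Su\|_p$.

\emph{Step 2: decomposition of $v_j-v_{j-1}$.} The function $\varphi(y)-\frac12\varphi(y/2)$ has vanishing moments of orders $0,\dots,m$. It is therefore the $(m+1)$-th derivative of a function in $C_c^\infty((-1,1))$. Changing one factor of $\phi$ at a time, we get $\phi-\phi_{-1}=\sum_{i=1}^n\partial_i^m\psi^i$, where $\psi^i\in C_c^\infty((-1,1)^n)$ has integral zero. Write
\[
v_j-v_{j-1}=(\phi_j-\phi_{j-1})*u(t_j)+\phi_{j-1}*\big(u(t_j)-u(t_{j-1})\big),
\]
and use the equation in the second term. This gives
\[
v_j-v_{j-1}=\sum_{i}\psi^i_j*\big(2^{-jm}\partial_i^mu(t_j)\big)+(-1)^m\sum_{\alpha,\beta}(\partial^\alpha\phi_{-1})_j*\Big(2^{jm}\int_{t_j}^{t_{j-1}}a_{\alpha,\beta}\partial^\beta u\,dt\Big).
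\]
This is a finite sum $\sum_\nu\Psi^\nu_j*G^\nu_j$, with fixed kernels $\Psi^\nu\in C_c^\infty((-1,1)^n)$ of integral zero. By the fundamental theorem of calculus in $t$ and \eqref{W2}, for $Q\in\D_j$,
\begin{equation}\label{slice}
\fint_{2Q}\Big(|2^{-jm}\nabla^mu(t_j)|^2+\sum_\nu|G^\nu_j|^2\Big)\ls[t^{1/2}\nabla^mu]_{Q,2}^2+[t^{3/2}\nabla^m\partial_tu]_{Q,2}^2\ls a_Q^2.
\end{equation}
Put $\omega_Q:=\sum_\nu\Psi^\nu_j*(1_QG^\nu_j)$. Then
\begin{equation}\label{bumps}
v_j-v_{j-1}=\sum_{Q\in\D_j}\omega_Q,\quad\operatorname{supp}\omega_Q\subset3Q,\quad\int\omega_Q=0,\quad|\omega_Q|+\ell(Q)|\nabla\omega_Q|\ls a_Q.
\end{equation}

\emph{Step 3: reduction to martingales.} The family $\{3Q:Q\in\D\}$ is a disjoint union of $3^n$ dyadic lattices \cite{ln}. Fix one of them, $\D'$, and let $E_j$ be the averaging operator over its cubes of side $3\cdot2^{-j}$. For $\F\subset\D'$, put
\[
d_j:=\sum_{Q\in\D_j,\ 3Q\in\F}\omega_Q,\qquad\sigma_\F:=\Big(\sum_{3Q\in\F}a_Q^21_{3Q}\Big)^{1/2}.
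\]
Let $T_\F$ be the $\varrho$-variation of a sequence with increments $d_j$. By \eqref{bumps}, $E_jd_j=0$. Hence $d_j=\sum_{k\ge0}d_j^k$, where
\[
d_j^k:=(E_{j+k+1}-E_{j+k})d_j,\qquad|d_j^k|\ls2^{-k}\sum_{Q\in\D_j,\ 3Q\in\F}a_Q1_{3Q}.
\]
For fixed $k$, $\{d_j^k\}_j$ is a martingale difference sequence whose square function is at most $C2^{-k}\sigma_\F$.

Fix $s>\max\{p,1\}$. By the inequalities of L\'epingle \cite{le} and Burkholder \cite{bu}, for $\varrho>2$ the $L^s$ norm of the $\varrho$-variation of a martingale is at most a constant times that of its square function. We apply this to finite ranges of $j$ and use monotone convergence. Summing in $k$, we obtain $\|T_\F\|_s\ls\|\sigma_\F\|_s$. Since $\omega_Q$ is supported in $3Q$, Lemma \ref{stop}(i) applies, and $\|T_{\D'}\|_p\ls\|\sigma_{\D'}\|_p$. Summing over the $3^n$ lattices and using \eqref{aQ}, we get $\|\V(\{v_j\}_j)\|_p\ls\|\mathcal Su\|_p$. Together with Step 1, this proves the first assertion.

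\emph{Step 4: the limit at infinity.} By \eqref{aQ}, $a_Q\ls|Q|^{-1/p}\|\mathcal Su\|_p$. By \eqref{bumps}, $v_j$ converges uniformly to a function $P$ as $j\to-\infty$. By \eqref{slice}, $\nabla^mv_j=\phi_j*\nabla^mu(t_j)\to0$ uniformly, so $P\in\mathcal P$. Since $\sum_QR_Q^2<\infty$ almost everywhere, $e(x,t)\to0$ as $t\to\infty$ for almost every $x$. Thus $u(x,t)\to P(x)$. Finally, \eqref{W3} gives $|v_j|\ls[u]_{Q,3}\ls|Q|^{-1/p}\|\bN u\|_p$ on $Q\in\D_j$. So $P=0$ if $\bN u\in L^p$.
\end{proof}

It remains to connect $\mathcal S$ with $S_L$. The following argument is close to the comparison of vertical and conical square functions in \cite{ahm}.

\begin{proposition}\label{SL}
If $p\in(0,2]$ and $f\in L^2$, then $\|S_Lf\|_p\sim\|\mathcal Su_f\|_p$.
\end{proposition}

\begin{proof}
The estimate $\ls$ follows from \eqref{W2} and \eqref{tent}. For the converse, let $u:=u_f$ and $F:=t^{3/2}\nabla^m\partial_tu$. Since $\|\nabla^mu(\tau)\|_2\to0$ as $\tau\to\infty$, we have $\nabla^mu(t)=-\int_t^\infty F(\tau)\tau^{-3/2}\,d\tau$. Split this integral into the intervals $I_{Q'}$ with $Q'\supset Q$. The Cauchy--Schwarz inequality gives
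\[
[t^{1/2}\nabla^mu]_Q^2\ls\sum_{Q'\supset Q}\Big(\frac{\ell(Q)}{\ell(Q')}\Big)^m\fint_{Q\times I_{Q'}}|F|^2.
\]
Hence $[\bA(t^{1/2}\nabla^mu)]^2\ls\sum_{Q'}R_{Q'}^2$, where
\[
R_{Q'}^2:=\sum_{Q\subset Q'}\Big(\frac{\ell(Q)}{\ell(Q')}\Big)^m1_Q\fint_{Q\times I_{Q'}}|F|^2.
\]
Summing a geometric series and applying \eqref{W1} to $\partial_tu$, we find that $\fint_{Q'}R_{Q'}^2\ls[F]_{Q'}^2\ls[t\partial_tu]_{Q',2}^2$. Lemma \ref{stop}(ii) with $q=2$ and \eqref{tent} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $u_f(t)$ tends in $L^2$ to $f$ as $t\to0$ and to $0$ as $t\to\infty$, we have $|f|\le u_f^{\rm d}\le u_f^+\le\V u_f$ almost everywhere.

(i) Propositions \ref{var} and \ref{SN} and Lemma \ref{max}(iii) give
\begin{equation}\label{chain}
\|u_f^{\rm d}\|_p\le\|u_f^+\|_p\le\|\V u_f\|_p\ls\|\mathcal Su_f\|_p\ls\|\bN u_f\|_p\ls\|u_f^{\rm d}\|_p.
\end{equation}
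If $p\le2$, all these quantities are comparable to $\|f\|_{H^p_L}$ by Proposition \ref{SL}. If $2<p<p_+(L)$, they are comparable to $\|f\|_p$, because $|f|\le u_f^{\rm d}$ and, by \eqref{HL}, $\bN u_f\ls M_2f$. Now use Proposition \ref{known}(ii).

(ii) It suffices to show that, for $p\in(2,\infty)$,
\begin{equation}\label{nec}
\|h\|_p\ls\|h\|_{H^p_L}\ \text{ for all }h\in L^2\quad\Longrightarrow\quad p<p_+(L).
\end{equation}
Let $f\in L^2\cap L^p$ and $g\in L^2$. Part (i), applied to $L^*$ and $p'<2$, gives
\[
|\langle e^{-tL}f,g\rangle|\le\|f\|_p\|e^{-tL^*}g\|_{p'}\ls\|f\|_p\|S_{L^*}g\|_{p'}.
\]
Thus $\|e^{-tL}f\|_{H^p_L}\ls\|f\|_p$. Under the hypothesis of \eqref{nec}, the semigroup is then uniformly bounded on $L^p$, and $p<p_+(L)$ by Proposition \ref{RH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Sufficiency follows from Proposition \ref{RH}, Lemma \ref{max}, \eqref{chain} and Theorem \ref{t1}(i).

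For necessity, since $\mathcal R_q\le\mathcal N_q$, we may assume that $\|\mathcal R_qu_f\|_p\ls\|f\|_{H^p_L}$ for all $f\in L^2$. By $L^2$ continuity at $t=0$ and Lebesgue's differentiation theorem, $\fint_{B(x,r)}|u_f(y,r^{2m})-f(x)|^2\,dy\to0$ for almost every $x$ along a sequence $r\to0$. Hence $|f|\le\mathcal R_qu_f$, and $p<p_+(L)$ by \eqref{nec}. It remains to verify Proposition \ref{RH}(c) when $q>2$.

Fix an integer $N\ge1$ with $2mN>n/p-n/2$. Let $g\in L^2$ be supported in a ball $B$ of radius $r$, and put $f:=(r^{2m}L)^Ne^{-r^{2m}L}g$. We claim that
\begin{equation}\label{mol}
\|f\|_{H^p_L}\ls r^{n/p-n/2}\|g\|_2.
\end{equation}
For $p>2$, this follows from Proposition \ref{RH}(b), analyticity and Proposition \ref{known}(ii). For $p\le2$, we use
\[
u_f^+\le r^{2mN}\int_{r^{2m}}^\infty|L^{N+1}e^{-\tau L}g|\,d\tau.
\]
By Proposition \ref{known}(i), $\|u_f^+\|_2\ls\|g\|_2$ and $\|u_f^+\|_{L^2(\rn\setminus2^iB)}\ls2^{-2mNi}\|g\|_2$ for $i\ge1$. H\"older's inequality on annuli and Theorem \ref{t1}(i) give \eqref{mol}.

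Let $\gamma:=n/2-n/q>0$. For every ball $B''$ of radius $r/2$, \eqref{mol} implies that
\[
\|(r^{2m}L)^Ne^{-2r^{2m}L}g\|_{L^q(B'')}\ls r^{n/q}\inf_{B''}\mathcal R_qu_f\ls r^{n/q-n/p}\|\mathcal R_qu_f\|_p\ls r^{-\gamma}\|g\|_2.
\]
Now let $B'$ be any ball of radius $r$, and let $\tau\ge r^{2m}$. Apply the last estimate with $(\tau/2)^{1/(2m)}$ in place of $r$, covering $B$ and $B'$ by boundedly many balls. We get
\[
\|(\tau L)^Ne^{-\tau L}g\|_{L^q(B')}\ls\tau^{-\gamma/(2m)}\|g\|_2.
\]
Inserting this into
\[
e^{-tL}g=\frac1{(N-1)!}\int_t^\infty(\tau-t)^{N-1}L^Ne^{-\tau L}g\,d\tau,\qquad t=r^{2m},
\]
gives (c). Proposition \ref{RH} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) If $\bN u\in L^p$, Propositions \ref{SN} and \ref{var} give $\|u^+\|_p\le\|\V u\|_p\ls\|\bN u\|_p$. With Lemma \ref{max}, this proves the first equivalences. For $P\in\mathcal P$, Proposition \ref{SN} and Lemma \ref{max}(i) give $\|\mathcal Su\|_p=\|\mathcal S(u-P)\|_p\ls\|(u-P)^+\|_p$. The remaining estimates are in Proposition \ref{var}.

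(ii) Let $u\in\mathcal H^p$. By (i), for almost every $x$ the continuous function $u(x,\cdot)$ has finite $\varrho$-variation. It therefore has finite limits at $0$ and $\infty$, and is uniformly continuous. By dominated convergence, $u(t)$ converges in $L^p$ as $t\to0$, and $u(\cdot,\cdot+\epsilon)\to u$ in $\mathcal H^p$ as $\epsilon\to0$.

By Lemma \ref{max}(i) and \eqref{W1}, a Cauchy sequence in $\mathcal H^p$ converges in $L^2_{\rm loc}$ together with its spatial derivatives up to order $m$. So its limit is a solution, and $\mathcal H^p$ is complete. By Theorem \ref{t1}(i), and Proposition \ref{known}(ii) if $p>2$, the map $f\mapsto u_f$ extends to an isomorphism from $H^p_L$ onto a closed subspace $X$ of $\mathcal H^p$. We must show that $u\in X$.

We need a uniqueness statement. Let $w$ be a global solution such that $w(t)\to0$ in $L^2_{\rm loc}$ as $t\to0$, and $\sup_t\|w(t)\|_s<\infty$ for some $s\in[2,\infty)$. Then $w=0$. Indeed, fix $\tau>0$ and put $\mu(R):=\sup_{t\le\tau}\|w(t)\|_{L^2(B(0,R))}$. Then $\mu(R)=O(R^{n/2})$ as $R\to\infty$. By Lemma \ref{energy}(ii), $\mu(R)\le2^{-n}\mu(2R)$ for large $R$. Iterating, we get $\mu=0$.

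Suppose that $p\le2$. For $t\in[t_j,t_{j-1}]$, \eqref{W3} gives
\[
\|u(t)\|_2^2\ls\sum_{Q\in\D_j}|Q|[u]_{Q,2}^2\le2^{jn(2/p-1)}\|\bN_2u\|_p^2.
\]
So $\sup_{t\ge\epsilon}\|u(t)\|_2<\infty$ for each $\epsilon>0$. By uniqueness, $u(t+\epsilon)=e^{-tL}u(\epsilon)$. Theorem \ref{t1}(i) shows that $\|u(\epsilon)\|_{H^p_L}<\infty$, so $u(\cdot,\cdot+\epsilon)\in X$. Letting $\epsilon\to0$ gives $u\in X$.

Suppose that $p>2$. Let $f\in L^p$ be the limit of $u(t)$ as $t\to0$, and choose $f_k\in L^2\cap L^p$ with $f_k\to f$ in $L^p$. Then $u_{f_k}$ converges in $\mathcal H^p$ to some $v\in X$. Taking the limit at $t=0$ is a contraction from $\mathcal H^p$ to $L^p$, so $v(t)\to f$ in $L^p$. Uniqueness, applied to $u-v$, gives $u=v\in X$.
\end{proof}

\end{document}
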